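\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP~#1.} \emph{#2}}

\begin{document}

\title[Field bounds and blow-up with rough exponents]{Field Bounds and Blow-up between Inclusions for the $p(x)$-Laplacian with Rough Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{p-Laplacian, power-law composites, correctors, field concentration, transmission problem, nearly touching inclusions}
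\subjclass[2020]{Primary 35J92; Secondary 35B65, 35B44, 74Q05}

\begin{abstract}
We estimate the gradient field in a composite where smooth inclusions with power-law exponent $p_1$ lie in a host with exponent $p_2$. For linear materials the Li--Vogelius theorem bounds the field independently of the distance between the inclusions. We prove such a bound in every dimension when $(p_1+1)/2\le p_2\le p_1+1$. In the plane we find all exponents for which it holds: it is true if and only if
$\min\{(p_1+1)/2,\,2-1/p_1\}\le p_2\le\max\{p_1+1,\,2p_1-1\}$.
Outside this range the field remains bounded under small loads and blows up under large ones, although neither material is insulating or perfectly conducting. We also prove Lipschitz regularity across a single interface for arbitrary exponents in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the largest field that can occur in a mixture of two power-law materials. Material one fills a union $F\subset\R^n$ of smooth inclusions, with indicator function $\chi_1$. Material two is the host, with indicator function $\chi_2=1-\chi_1$. The potential $u$ solves
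\begin{equation}\label{eq}
\Div\big(\sigma(x)|\nabla u|^{p(x)-2}\nabla u\big)=0,\qquad
\sigma=\sigma_1\chi_1+\sigma_2\chi_2,\quad p=p_1\chi_1+p_2\chi_2 .
\end{equation}

Failure of a composite tends to begin where the field is large. With this motivation, Jimenez and Lipton \cite{JL} bounded the $L^q$ norms of the field in a fine periodic mixture from below by those of the correctors; see also \cite{J}. Their result leaves open how large the correctors are. One wants to know whether their moments are finite, and whether they stay bounded when the inclusions approach each other.

For linear materials the answer is classical. Following computations of Babu\v{s}ka et al.\ \cite{BASL}, Bonnetier and Vogelius \cite{BV} showed that the field is bounded near two touching discs. Li and Vogelius \cite{LV} proved a bound independent of the distance between general smooth inclusions, and Li and Nirenberg \cite{LN} extended it to systems. Blow-up occurs only when the conductivity of the inclusions degenerates to $0$ or $\infty$ \cite{AKL,BLY}. For a power-law host, these two degenerate problems were studied by Gorb and Novikov \cite{GN} and by Dong, Yang and Zhu \cite{DYZ}; see the survey \cite{DY}.

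Less is known when both phases obey power laws. Kim \cite{Kim} obtained gradient estimates for laminated coefficients with a single exponent, and we claim no novelty for $p_1=p_2$. For $p_1\ne p_2$, Acerbi and Fusco \cite{AF} proved H\"older continuity of $u$ across a smooth interface. Balci, Diening and Surnachev \cite{BDS2} showed that for fractal geometries the gradient need not gain any integrability. To our knowledge, neither a gradient bound across a curved interface for general exponents nor a bound independent of the distance between inclusions has been available.

We prove both, and in the plane we determine exactly when the second one fails. The thresholds have a simple origin. At field strength $\Lambda$, the ratio of the conductivities of host and inclusions is of order $\Lambda^{p_2-p_1}$. A ligament of host material of relative thickness $\theta$ carries little current along itself if $\theta\Lambda^{p_2-p_1}$ is small. It supports little potential drop across itself if $\theta^{p_2-1}\Lambda^{p_1-p_2}$ is small. Near a contact point, at length scale $r$, we have $\theta\approx r$, and boundedness of $u$ gives $\Lambda\lesssim1/r$. Both quantities then stay bounded when $(p_1+1)/2\le p_2\le p_1+1$. In the plane the stream function is also bounded, and this enlarges the range. Beyond that range a large load sustains its own infinite contrast.

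Several ideas come from earlier work. Boundedness of the solution was used to offset a gap between exponents by Colombo and Mingione \cite{CM}, and the thresholds resemble those for double phase energies in \cite{BDS1}. The use of the tangential gradient and the normal flux as unknowns goes back to the theory of laminates \cite{CKV}. Our iteration over scales follows the pattern of Duzaar and Mingione \cite{DM1,DM2}.

Section~2 sets up the problem and states the results. Section~3 treats a single interface. Section~4 contains the estimates for a thin ligament between two inclusions. The main theorems are proved in Section~5, and Section~6 is a summary.

\section{Statement of the Problem and Main Results}

\subsection{Notation}

Fix $n\ge2$, $1<p_1,p_2<\infty$, $\sigma_1,\sigma_2>0$ and $0<\rho\le1$. We call these numbers the \emph{data}. The exponents are not assumed to be ordered. We write $p_i'=p_i/(p_i-1)$ and $\bar p=\max\{p_1,p_2\}$. The letters $c,C$ denote positive constants depending on the data and on any other quantities indicated.

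The set $F$ is a union of open sets, the \emph{inclusions}, with pairwise disjoint closures. Each inclusion satisfies the interior and exterior ball conditions with radius $\rho$, where the exterior balls may meet other inclusions. Thus the inclusions form a locally finite family of uniformly $C^{1,1}$ sets. We assume no convexity and no lower bound on their distances.

A function $u\in W^{1,1}_{loc}$ has \emph{finite energy} if $|\nabla u|^{p(x)}\in L^1_{loc}$. It is a \emph{solution} if in addition its current $J=\sigma|\nabla u|^{p(x)-2}\nabla u$ is divergence free. Smooth functions are dense in energy. To see this, localize near one interface, translate so that the region with the larger exponent expands, and mollify. Hence every compactly supported function of finite energy is a test function, and solutions are the local minimizers of $\int\sigma|\nabla u|^{p(x)}/p(x)$. For a cutoff $0\le\zeta\le1$, testing with $\zeta^{\bar p}(u-k)_+$ gives
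\begin{equation}\label{cacc}
\int_{\{u>k\}}\zeta^{\bar p}|\nabla u|^{p(x)}\le C\int\big((u-k)_+|\nabla\zeta|\big)^{p(x)} .
\end{equation}

In a simply connected planar domain, $J=(\partial_2v,-\partial_1v)$ for a stream function $v$. It is a solution of the \emph{dual equation}, which is \eqref{eq} with the same $F$, exponents $p_i'$ and coefficients $\sigma_i^{1-p_i'}$.

\subsection{Upper Bounds on the Local Field}

Put
\[
s_-(p)=\min\Big\{\frac{p+1}2,\;2-\frac1p\Big\},\qquad s_+(p)=\max\{p+1,\;2p-1\}.
\]
The first entries apply for $p\le2$ and the second for $p\ge2$. Note that $s_\pm(p)'=s_\mp(p')$.

\begin{theorem}[Uniform field bound]\label{bound}
Let $u$ be a solution in $B_1$ with $|u|\le M$. Then
\[
\|\nabla u\|_{L^\infty(B_{1/2})}\le C,
\]
with $C$ depending only on the data and $M$, in each of the following cases:
\begin{enumerate}
\item[(a)] $(p_1+1)/2\le p_2\le p_1+1$;
\item[(b)] $n=2$ and $s_-(p_1)\le p_2\le s_+(p_1)$;
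\item[(c)] the exponents are arbitrary and $M\le M_0$, where $M_0>0$ depends only on the data.
\end{enumerate}
For arbitrary exponents and arbitrary $M$, the estimate holds with $C$ depending also on a lower bound for the distance between the inclusions.
\end{theorem}

Suppose now that the family of inclusions is periodic with unit cell $Y$. For $\xi\in\R^n$ let $\upsilon_\xi$ be the periodic function, unique up to a constant, for which $\xi\cdot y+\upsilon_\xi$ is a solution. The corrector is $P(y,\xi)=\xi+\nabla\upsilon_\xi(y)$.

\begin{corollary}\label{cor}
The corrector $P(\cdot,\xi)$ is bounded for all exponents. In cases \textup{(a)} and \textup{(b)}, its bound depends only on the data and $|\xi|$. The same is true for all exponents if $|\xi|\le t_*$, where $t_*>0$ depends only on the data.
\end{corollary}

In particular, all moments of the correctors of \cite{JL} are finite. Both results are proved in Section~\ref{proofbound}.

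\subsection{Blow-up under Large Loads}

For $0<\delta\le1/2$, let $F$ be the union of the balls of radius $(1-\delta)/2$ centered at the points of $\mathbb Z^n$, and let $P_\delta$ be the corrector. Here $\rho=1/4$.

\begin{theorem}[Blow-up]\label{blow}
In each of the following cases there are $t_0,\delta_0,c>0$ such that
\[
\|P_\delta(\cdot,te_1)\|_{L^\infty}\ge c\,\Theta(\delta)\qquad\text{for all }t\ge t_0,\ 0<\delta\le\delta_0 .
\]
\begin{enumerate}
\item[(i)] $p_1\le n$ and $p_2<(p_1+1)/2$. Here $\Theta(\delta)=\delta^{-1}$.
\item[(ii)] $n=2$ and $p_2\notin[s_-(p_1),s_+(p_1)]$. Here
\[
\Theta(\delta)=\begin{cases}
\delta^{-1},&p_2<3/2,\\
\delta^{-1}|\log\delta|^{-2},&p_2=3/2,\\
\delta^{-1/(2p_2-2)},&3/2<p_2<2,\\
\delta^{-1/2},&2<p_2<3,\\
\delta^{-1/2}|\log\delta|^{-1},&p_2=3,\\
\delta^{-1/(p_2-1)},&p_2>3.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{proofblow}.

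\begin{remark}
The two theorems settle the planar problem for all exponents, including the borderline ones. For example, a linear host never produces blow-up, while linear inclusions are safe exactly when $3/2\le p_2\le3$. In the regime $2\le p_1\le p_2$ of \cite{JL}, the planar correctors are uniformly bounded exactly when $p_2\le2p_1-1$. Extending the planar examples cylindrically shows that (a) is optimal in every dimension when $p_1\le2$.
\end{remark}

\subsection{Known Results Used Below}

Besides the standard lemmas of De Giorgi, Stampacchia, Campanato and Gehring (see \cite{Gi}), we use the following facts. In (K1) and (K4), $g(t)=ta(t)$ satisfies $0<c_1\le tg'/g\le c_2$, and constants depend on $n,c_1,c_2$.
\begin{enumerate}
\item[(K1)] If $\Div(a(|\nabla w|)\nabla w)=0$ in $B_r$, then the supremum of $g(|\nabla w|)|\nabla w|$ on $B_{r/2}$ is at most $C$ times its average on $B_r$ \cite{L2}. In particular, $\sup_{B_{r/2}}|\nabla w|\le Cr^{-1}\osc_{B_r}w$ for $p$-harmonic $w$.
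\item[(K2)] For each $p>1$ there is $\beta>0$ such that $p$-harmonic functions satisfy, for $0<\lambda<1$,
\[
\fint_{B_{\lambda r}}|\nabla w-(\nabla w)_{B_{\lambda r}}|\le C\lambda^\beta\fint_{B_r}|\nabla w-(\nabla w)_{B_r}|;
\]
see \cite{L2,DM1,DM2}.
\item[(K3)] A $p$-harmonic function is $C^1$ up to a smooth boundary portion on which it is constant \cite{L1}. In a ball of radius between $1/2$ and $1$, with boundary values $\psi$, it satisfies $|\nabla w|\le C\|\psi\|_{C^2}$ by the bounded slope condition \cite{Gi}.
\item[(K4)] With $V(\xi)=a(|\xi|)^{1/2}\xi$, we have $|V(\xi)-V(\zeta)|^2\approx a(|\xi|+|\zeta|)|\xi-\zeta|^2$ and $\int_0^1a(|\xi+t(\zeta-\xi)|)\,dt\approx a(|\xi|+|\zeta|)$ \cite{DE}.
\end{enumerate}

\section{Lipschitz Regularity across a Single Interface}

\begin{proposition}\label{single}
Let the exponents be arbitrary. Suppose that $B_1$ meets at most one inclusion, and let $u$ be a solution in $B_1$ with $|u|\le M$. Then $\|\nabla u\|_{L^\infty(B_{1/2})}\le C(M)$.
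\end{proposition}

\begin{proof}
Away from $\partial F$ this follows from (K1). The rescaling $u(rx)/r$ preserves the equation. By covering, we may therefore assume that $u$ is a bounded solution in $B_4$, where the interface is $\{x_n=\varphi(x')\}$ with $\varphi(0)=0$ and $|\nabla\varphi|+|D^2\varphi|\le1$. It suffices to bound $\nabla u$ in a fixed neighborhood of the origin. In this proof constants may depend on $M$.

\step{1}{Regularization and flattening.}
For $0<\mu<1$, replace $\sigma_it^{p_i-2}$ by the monotone function
\[
a_i(t)=\sigma_i\Big(\frac{\mu^2+t^2}{1+\mu^2t^2}\Big)^{(p_i-2)/2}.
\]
Then $g_i(t)=ta_i(t)$ satisfies
\begin{equation}\label{g}
g_i(1)=\sigma_i,\qquad\min\{1,p_i-1\}\le tg_i'/g_i\le\max\{1,p_i-1\}.
\end{equation}
Choose Lipschitz functions $u^k$, with $|u^k|\le M$, converging to $u$ in energy on $B_3$. Let $\mu_k\to0$ so fast that the regularized energy of $u^k$ tends to the energy of $u$. The minimizers of the regularized energies with boundary values $u^k$ are bounded by $M$ and have bounded energy. By lower semicontinuity, any weak limit of them has the boundary values of $u$ and no greater energy, so it equals $u$. Hence it suffices to estimate these minimizers, again called $u$, uniformly in $\mu$.

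In the coordinates $y=(x',x_n-\varphi(x'))$ the equation is $\Div\cA(y,\nabla u)=0$ in $B_1$. Here $\cA(y,\xi)=a(|T\xi|)T^tT\xi$, the matrix $T=T(y')$ is Lipschitz with bounded inverse, and $a,g$ denote the functions $a_i,g_i$ of the side $\{\pm y_n>0\}$ containing $y$. On each side,
\begin{equation}\label{struct}
D_\xi\cA\approx a(|\xi|)I,\qquad|D^2_\xi\cA|\le Ca(|\xi|)/|\xi|,\qquad|D_{y'}\cA|\le Cg(|\xi|).
\end{equation}
Write
\[
E=|\nabla u|,\quad a=a(E),\quad W=aE^2,\quad w=\nabla'u,\quad\eta=\cA(y,\nabla u)\cdot e_n,\quad H=|\nabla w|.
\]
Since $cW\le\cA\cdot\nabla u\le Cg(E)|w|+|\eta|E$, at each point
\begin{equation}\label{alt}
E\le C|w|\quad\text{or}\quad g(E)\le C|\eta|.
\end{equation}
Also $|\eta|\le Cg(E)$ everywhere.

For fixed $\mu$ the equation is uniformly elliptic. Tangential difference quotients give $w\in W^{1,2}_{loc}$ and, for $k<n$,
\begin{equation}\label{diff}
\Div(\ba\nabla w_k+f_k)=0,\qquad\ba=D_\xi\cA(y,\nabla u),\quad|f_k|\le CaE .
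\end{equation}
The equation expresses $\partial_n\eta$ through tangential derivatives of $\cA(y,\nabla u)$. Hence $\eta\in W^{1,2}_{loc}$, the function $u$ is in $W^{2,2}$ on each side, and
\begin{equation}\label{second}
|\nabla\eta|\le Ca(H+E),\qquad|D^2u|\le C(H+E).
\end{equation}
De Giorgi's theorem gives $\int_{B_r}E^2\le C_\mu r^{n-2+2\beta}$ on interior balls, for some $\beta=\beta(\mu)>0$. Comparing \eqref{diff} with its homogeneous version gives the same bound for $H^2$, after decreasing $\beta$. By Morrey's lemma $w$ and $\eta$ are continuous, so $\nabla u$ is continuous up to the plane from each side. These qualitative facts justify the calculations below, whose constants do not depend on $\mu$.

\step{2}{For every $m<\infty$, $\|E\|_{L^m(B_{3/4})}\le C_m$.}
Fix an integer $m_0$, let $\gamma=1/(2\max\{1,\bar p-1\})$, and put
\[
Z=\max\{K,|w|,|\eta|^\gamma\},
\]
with $K\ge1$ large depending on $m_0$. Where $Z=|\eta|^\gamma$ we have $Z\le CE^{1/2}$, and so $|w|/E\le Z/E\le C/K$. There \eqref{alt} gives $|\eta|\approx aE$, and \eqref{second} gives $|\nabla Z|\le CZ(H+E)/E$. In particular $|\nabla Z|\le C(H+E)$ almost everywhere.

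For $0\le m\le m_0$, test \eqref{diff} with $\zeta^2Z^mw_k$ and sum over $k$. The terms containing $\nabla Z$ are
\[
m\zeta^2Z^{m-1}\Big(|w|\,\ba\nabla|w|+\sum_kw_kf_k\Big)\cdot\nabla Z .
\]
Where $Z=|w|$, this is at least $-Cm\zeta^2Z^maEH$. Where $Z=|\eta|^\gamma$, it is at least $-(Cm/K)\zeta^2Z^ma(H+E)^2$. For $K$ large, Young's inequality gives
\begin{equation}\label{weighted}
\int\zeta^2Z^maH^2\le C_{m_0}\int Z^m\big(\zeta^2W+|\nabla\zeta|^2a|w|^2\big).
\end{equation}
For $1\le m\le m_0$, test the original equation with $u\zeta^2Z^m$. Since $|u|\le M$,
\[
\int\zeta^2Z^mW\le C_{m_0}\int aE\big(\zeta^2Z^{m-1}(H+E)+\zeta|\nabla\zeta|Z^m\big).
\]
We have $Z\le C_{m_0}(1+E)$, and hence $(1+aE)Z\le C_{m_0}(1+W)$. Young's inequality and \eqref{weighted} with exponent $m-1$ now give
\[
\int\zeta^2Z^m(1+W)\le C_{m_0,\zeta}\int_{\operatorname{supp}\zeta}Z^{m-1}(1+W).
\]
Starting from the energy bound, induction on $m$ bounds $\int_{B_{3/4}}Z^{m_0}$. By \eqref{alt} and \eqref{g}, $E$ is bounded by $C$ times a fixed power of $Z$. This proves the claim.

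\step{3}{There is a constant $L$ with $|w|\le L$ in $B_{5/8}$.}
Let $t\ge1$ and $A_t=\{w_k>t\}$. Testing \eqref{diff} with $\zeta^2(w_k-t)_+$ gives
\[
\int_{A_t}\zeta^2a|\nabla w_k|^2\le C\int_{A_t}(\zeta^2+|\nabla\zeta|^2)W .
\]
On $A_t$ we have $E\ge1$, so $1/a\le CE$. Let $\zeta$ be a cutoff between $B_r$ and $B_R$, with $R\le3/4$. H\"older's inequality and Step~2 give
\[
\int|\nabla(\zeta(w_k-t)_+)|\le C(R-r)^{-1}|A_t\cap B_R|^{1-\frac1{2n}}.
\]
By Sobolev's inequality, the right side also bounds $c(t'-t)|A_{t'}\cap B_r|^{1-1/n}$ for $t'>t$. Stampacchia's lemma bounds $w_k$ from above, and $-w_k$ is treated in the same way.

\step{4}{The normal flux is bounded.}
Let $z$ maximize $(\frac12-|y|)|\eta(y)|$ on $\overline{B}_{1/2}$, and put $N=|\eta(z)|$. We may assume that the maximum is at least $1$. Then $|\eta|\le2N$ in $B_{1/(2N)}(z)$. We derive a contradiction when $N$ is large. By Step~3 and \eqref{alt}, this will prove the proposition. Below, $o(1)$ tends to zero as $N\to\infty$, uniformly in $\mu$.

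Define $U_\pm$ by $g(U_\pm)=N$ on the side $\pm$. Put $\alpha_\pm=N/U_\pm$, $U=\min U_\pm$ and $\bar U=\max U_\pm$. Inside integrals, $\alpha$ denotes $\alpha_\pm$ on the side $\pm$. By \eqref{g}, the numbers $U_\pm$ lie between two fixed positive powers of $N$. Fix $\ell\ge2$ so that $r_0=N^{-\ell}$ satisfies $r_0^2N\bar U\le1$. In $B_{4r_0}(z)$ we have $E\le CU_\pm$. By Step~2, the average of $W$ over this ball is at most $CN^{1/2}$.

Let $\varsigma\in\{+,-\}$ be a side whose closure contains $z$. Then
\begin{equation}\label{large}
W(z)\ge cNU_\varsigma .
\end{equation}
If $|z_n|\ge r_0/4$, this contradicts (K1), applied in the original coordinates. So assume $|z_n|<r_0/4$. From now on $B_r$ is centered at $y_0=(z',0)$, and $B_r^\pm$ are its halves. We shall prove that, for each $\epsilon\in(0,1)$,
\begin{equation}\label{claim}
\fint_{B_r^\varsigma}W\le(C\epsilon^2+o(1))NU_\varsigma\qquad(0<r\le r_0),
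\end{equation}
with $C$ independent of $\epsilon$. For small $\epsilon$ this contradicts \eqref{large}: use (K1) at scale $|z_n|$ if $z_n\ne0$, and continuity if $z_n=0$.

Let $\cA_0(\xi)=\cA(y_0^\pm,\xi)$ on the side $\pm$. Call $Q$ \emph{matched} if it is constant on each side, and its tangential part and its flux $\cA_0(Q)\cdot e_n$ are the same on both sides. A matched $Q$ is a gradient, and $\Div\cA_0(Q)=0$.

\smallskip
\emph{Approximation at every scale.}
Since $|w|\le\min\{L,E\}$ and the functions $a_i$ are monotone, we have $a|w|^2\le C(1+N/U)$ in $B_{2r_0}$. Also $r_0^2W\le C$ there. Let $V$ be as in (K4). By \eqref{second} and \eqref{weighted} with $m=0$,
\[
r^2\fint_{B_r^\pm}|\nabla V(\nabla u)|^2\le C(1+N/U)=o(1)NU\qquad(r\le r_0).
\]
Use the Poincar\'e and trace inequalities on both halves. They give a point $y^*\in B_r\cap\{y_n=0\}$ at which each one-sided value of $V(\nabla u)$ is within $o(1)(NU)^{1/2}$ of its mean over the corresponding half. Let $Q_r$ be matched, with tangential part $w(y^*)$ and flux $\eta(y^*)$. By \eqref{struct} it differs from the one-sided gradients at $y^*$ by a relative error $O(r)$. Therefore
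\begin{equation}\label{bmo}
\fint_{B_r}|V(\nabla u)-V(Q_r)|^2=o(1)NU\qquad(r\le r_0).
\end{equation}

\smallskip
\emph{Decay near a nondegenerate state.}
Suppose that $Q$ is matched, $|Q|\approx U_\pm$ on both sides, and
\[
\Phi:=\fint_{B_r}\alpha|\nabla u-Q|^2=o(1)NU .
\]
In this paragraph constants may depend on those in $|Q|\approx U_\pm$. We claim that there are $\lambda\in(0,\frac14)$ and a matched $Q^*$ with
\begin{equation}\label{decay}
\fint_{B_{\lambda r}}\alpha|\nabla u-Q^*|^2\le\tfrac14\Phi+Cr^2N\bar U,\qquad\alpha|Q^*-Q|^2\le C\Phi .
\end{equation}
Write $\nabla u-Q=\nabla\psi$ and $\ba_0=D\cA_0(Q)$. Then $\Div(\bar\ba\nabla\psi+f)=0$, where $\bar\ba=\int_0^1D\cA_0(Q+t\nabla\psi)\,dt$ and $|f|\le CrN$. By \eqref{struct} and (K4),
\[
\bar\ba\approx\alpha I,\qquad|\bar\ba-\ba_0|\le C\alpha b,\qquad b=\min\{1,|\nabla\psi|/U_\pm\}.
\]
Moreover $|f|^2/\alpha\le Cr^2N\bar U$ and $\fint_{B_r}b^2\le C\Phi/(NU)=o(1)$.

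We need two linear estimates that are uniform in $\alpha_+/\alpha_-$. First, on a ball centered on the plane, the Sobolev--Poincar\'e inequality holds for $\alpha^{1/2}(\psi-\bar\psi)$ and $\alpha^{1/2}\nabla\psi$, where $\bar\psi$ is the mean over the half on which $\alpha$ is larger. The Caccioppoli inequality and Gehring's lemma then give $\chi>1$ such that
\[
\Big(\fint_{B_{r/2}}(\alpha|\nabla\psi|^2)^\chi\Big)^{1/\chi}\le C(\Phi+r^2N\bar U).
\]
Let $h$ solve $\Div(\ba_0\nabla h)=0$ in $B_{r/2}$, with $h=\psi$ on the boundary. The energy estimate and H\"older's inequality give
\[
\fint_{B_{r/2}}\alpha|\nabla(\psi-h)|^2\le C\fint_{B_{r/2}}\alpha b^2|\nabla\psi|^2+Cr^2N\bar U\le o(1)\Phi+Cr^2N\bar U .
\]
Second, all tangential derivatives of $h$ solve the same equation and satisfy the Caccioppoli inequality with weight $\alpha$. On each side the equation determines the remaining derivatives. Sobolev's inequality on each side therefore gives
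\[
\alpha\big(|\nabla h|^2+r^2|D^2h|^2\big)\le C\Phi\quad\text{in }B^\pm_{r/4}.
\]

The pair $Q+\nabla h(y_0^\pm)$ has a common tangential part. Its two fluxes agree to first order, so by \eqref{struct} they differ by at most $C\Phi/U$. Change its normal component by $O(\Phi/N)$, on a side where $U_\pm=U$, to obtain a matched $Q^*$. The weighted square of this change is at most $C\Phi^2/(NU)=o(1)\Phi$. Thus the integral in \eqref{decay} is at most
\[
C(\lambda^2+o(1)\lambda^{-n})\Phi+C\lambda^{-n}r^2N\bar U .
\]
Choosing $\lambda$ small proves \eqref{decay}.

\smallskip
\emph{Proof of \eqref{claim}.}
Let $r_k=2^{-k}r_0$, and let $s_k$ be the value of $|V(Q_{r_k})|/(NU_\varsigma)^{1/2}$ on the side $\varsigma$. By \eqref{bmo} and the bound for the average of $W$ at scale $r_0$, we have $s_0=o(1)$ and $|s_{k+1}-s_k|=o(1)$. If $s_k\le\epsilon$ for all $k$, then \eqref{claim} follows from \eqref{bmo}.

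Otherwise let $k$ be the first index with $s_k>\epsilon$, so that $s_k\le2\epsilon$. As before, \eqref{claim} holds for $r\ge r_k$. The tangential part of $Q_{r_k}$ is at most $L$. Its flux is therefore comparable to $N$ in size, and $|Q_{r_k}|\approx U_\pm$ on both sides, with constants depending on $\epsilon$. By (K4) and \eqref{bmo}, we can apply \eqref{decay} at scale $r_k$.

Now iterate \eqref{decay}. The successive excesses satisfy $\Phi_{j+1}\le\frac14\Phi_j+C\lambda^{2j}$, and so
\[
\sum_j\Phi_j^{1/2}\le C(\Phi_0^{1/2}+1)=o(1)(NU)^{1/2}.
\]
The total change of the matched pairs is thus $o(1)U_\pm$. They remain nondegenerate, and the iteration never stops. It follows that $\fint_{B_r}|V(\nabla u)-V(Q_{r_k})|^2=o(1)NU$ for all $r\le r_k$. Since $s_k\le2\epsilon$, this proves \eqref{claim}.
\end{proof}

\section{Lemmas and Estimates for a Thin Ligament}

In this section $p=p_1$, $s=p_2$ and $G=\R^n\setminus F$. A ball $B_r(x_0)$ is \emph{$\theta$-thin} if $G\cap B_r(x_0)$ lies within distance $\theta r$ of a hyperplane through $x_0$. Define
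\[
d(x_0)=\inf\{r:\ B_r(x_0)\text{ meets two inclusions}\}>0 .
\]

\begin{lemma}\label{geom}
If $d=d(x_0)\le\rho$, then $B_r(x_0)$ is $\theta$-thin with $\theta=r/\rho+3d/r$.
\end{lemma}

\begin{proof}
Take $x_0=0$. There are two disjoint balls of radius $\rho$ in $F$, each within distance $d$ of $0$. Write their centers as $z\pm z^*$. Then $|z^*|\ge\rho$ and $|z|^2+|z^*|^2\le(\rho+d)^2$, so $|z|^2\le3\rho d$. A point $x\in B_r$ outside both balls satisfies $2x\cdot(z\pm z^*)\le r^2+3\rho d$. Hence
\[
2|x\cdot z^*|\le r^2+3\rho d+2r|z|\le2r^2+6\rho d .\qedhere
\]
\end{proof}

For $\Lambda\ge1$ we measure the influence of the ligament by
\[
\tau(\theta,\Lambda)=\begin{cases}\theta\Lambda^{s-p},&s\ge p,\\ \theta^{s-1}\Lambda^{p-s},&s<p.\end{cases}
\]
This is nondecreasing in both variables, and $\tau\le1$ implies $\theta\le\tau^c$.

In the next three proofs we replace $u$ by $u(x_0+rx)/(\Lambda r)$. This turns $\sigma_2$ into $\sigma_2\kappa$, where $\kappa=\Lambda^{s-p}$. We continue to write $J$ for the current, and we put
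\[
W=J\cdot\nabla u,\qquad\kappa_+=\max\{1,\kappa\},\qquad\kappa_-=\min\{1,\kappa\}.
\]
If $\theta\le1\le K$ and $\tau\le K$, then
\begin{equation}\label{kappa}
\theta\kappa_+\le K,\qquad\theta^{s-1}/\kappa_-\le K .
\end{equation}
The Caccioppoli inequality \eqref{cacc} holds with weight $\kappa$ on $G$.

\begin{lemma}\label{sup}
For $\epsilon\in(0,1)$ and $K\ge1$ there is $\nu>0$ with the following property. Let $B_r$ be $\theta$-thin, with $\theta\le\nu$, $\Lambda\ge1$ and $\tau(\theta,\Lambda)\le K$. If a solution satisfies $u\le\Lambda r$ in $B_r$ and $|\{u>0\}\cap B_r|\le\nu|B_r|$, then $u\le\epsilon\Lambda r$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
After normalization, $u\le1$ and $G\cap B_1\subset S=\{|x_n|\le\theta\}$. Constants may depend on $\epsilon$ and $K$. Set
\[
k_j=\epsilon(1-2^{-j}),\qquad r_j=\tfrac12+2^{-j-1},\qquad A_j=\{u>k_j\}\cap B_{r_j},
\]
\[
\alpha_j=|A_j\setminus S|,\qquad\beta_j=\kappa_+|A_j\cap S|,\qquad Y_j=\alpha_j+\beta_j .
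\]
These last three sequences are nonincreasing, $\alpha_0\le C\nu$, and $Y_0\le C$ by \eqref{kappa}.

Let $\zeta$ be a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$, and let $\phi=\zeta^{\bar p}(u-k_j)_+$. By \eqref{cacc}, $\int_{A_j}\zeta^{\bar p}W\le C^{j+1}Y_j$. With $m=\min\{p,s\}$ we have $\kappa_-|\nabla u|^m\le C(W+1)$. H\"older's inequality gives
\[
I:=\int_{\R^n\setminus S}|\nabla\phi|\le C^{j+1}\alpha_j^{1/p'}Y_j^{1/p},\qquad
I':=\int_S|\nabla\phi|\le\frac{C^{j+1}}{\kappa_+}\Big(\frac{\kappa_+}{\kappa_-}\Big)^{1/m}Y_j .
\]
By \eqref{kappa}, $\theta(\kappa_+/\kappa_-)^{1/m}\le C\theta^c$ with $c=\min\{1/p',1/s\}$. Also $\kappa_+/\kappa_-$ is at most $C$ times a fixed negative power of $\theta$.

We have $\phi\ge\epsilon2^{-j-1}$ on $A_{j+1}$. Use, in turn, Sobolev's inequality in the two half-spaces outside $S$, the inequality $\int_S\phi\le2\theta(I+I')$, and Sobolev's inequality in $\R^n$. For a fixed $b>0$ these give
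\begin{align}
\alpha_{j+1}&\le C^{j+1}Y_j^{n/(n-1)},\label{r1}\\
\beta_{j+1}&\le C^{j+1}\big(\alpha_j^{1/p'}Y_j^{1/p}+\theta^cY_j\big),\label{r2}\\
\beta_{j+1}&\le C^{j+1}\theta^{-b}Y_j^{n/(n-1)}.\label{r3}
\end{align}
By \eqref{r2} with $j=0$, the number $Y_1$ is small when $\nu$ is small.

For $j\ge1$, use \eqref{r3} if $\theta^{b}\ge Y_j^{1/(2n)}$, and use \eqref{r2} otherwise. In both cases
\[
\beta_{j+1}\le C^{j+1}\big(\alpha_j^{1/p'}Y_j^{1/p}+Y_j^{1+\gamma}\big)
\]
for some $\gamma>0$. Apply this at the index $j+1$ and insert \eqref{r1}. After decreasing $\gamma$ we get $Y_{j+2}\le C^{j+1}Y_j^{1+\gamma}$. Hence $Y_j\to0$ if $\nu$ is small.
\end{proof}

The next lemma requires $\tau$ to be bounded but not small. This is what allows us to include the borderline exponents.

\begin{lemma}\label{osc}
For $K\ge1$ there is $\nu>0$ with the following property. Let $B_r$ be $\theta$-thin with $\theta\le\nu$, and let $u$ be a solution with $\omega=\osc_{B_r}u$ and $\tau(\theta,\max\{1,\omega/r\})\le K$. Then
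\[
\osc_{B_{r/4}}u\le(1-\nu)\omega+r/\nu .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\omega/r$, and let $\epsilon\in(0,1/8)$ be chosen below in terms of $K$. If $\epsilon\Lambda<1$, the conclusion holds with $\nu\le\epsilon$. Otherwise normalize so that $0\le u\le1$. Replacing $u$ by $1-u$ if necessary, we may assume that $u\le1/2$ on at least half of $B_{1/2}$.

Let $f=1-u+\epsilon$. Then $1\le\Lambda f\le2\Lambda$, so $c\kappa_-\le\kappa f^{s-p}\le C\kappa_+$. Testing with $\zeta^{\bar p}f^{1-p}$ and using Young's inequality gives
\[
\int_{B_{1/2}}f^{-p}W\le C+C\int_{G\cap B_1}\kappa f^{s-p}\le CK .
\]
Consequently
\[
\int_{F\cap B_{1/2}}|\nabla\log f|^p+\kappa_-\int_{G\cap B_{1/2}}|\nabla\log f|^s\le CK .
\]
H\"older's inequality and \eqref{kappa} give $\int_{B_{1/2}}|\nabla\log f|\le C_K$, independently of $\epsilon$. By Poincar\'e's inequality,
\[
|\{u>1-\epsilon\}\cap B_{1/2}|\le C_K/\log(1/(4\epsilon)).
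\]

Return to the original variables. For small $\epsilon$ we can apply Lemma~\ref{sup} to $u-\sup_{B_r}u+\epsilon\omega$ in the $2\theta$-thin ball $B_{r/2}$. We do so with slope $2\epsilon\Lambda\in[1,\Lambda]$ and with $1/2$ as the factor in its conclusion. This gives $u\le\sup_{B_r}u-\epsilon\omega/2$ in $B_{r/4}$.
\end{proof}

\begin{lemma}\label{approx}
There is $\gamma>0$ with the following property. Let $B_r$ be $\theta$-thin, and let $u$ be a solution with $\osc_{B_r}u\le\Lambda r$, where $\Lambda\ge1$ and $\tau=\tau(\theta,\Lambda)\le1$. Then $\fint_{B_{r/2}}|\nabla u|\le C\Lambda$, and there is a $p$-harmonic function $w$ in $B_{r/2}$ such that
\[
\fint_{B_{r/2}}|\nabla u-\nabla w|\le C\tau^\gamma\Lambda .
\]
\end{lemma}

\begin{proof}
Normalize so that $|u|\le1$. By \eqref{cacc} and \eqref{kappa}, $\int_{B_{7/8}}W\le C$. H\"older's inequality gives
\[
\int_{G\cap B_{7/8}}(1+|\nabla u|+|J|)\le C\big(\theta+(\theta^{s-1}/\kappa)^{1/s}+(\kappa\theta)^{1/s}\big)\le C\tau^c=:\epsilon .
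\]
This proves the first assertion. For the second we may assume that $\epsilon$ is small, since otherwise $w=0$ will do.

Put $\mu=\epsilon^{1/(4p+2n)}$ and $\ell=\mu^{1/(2p)}\ge\mu$. Choose $R\in[5/8,3/4]$ such that the integral of $W$ over $B_{R+\ell}\setminus B_{R-2\ell}$ is at most $C\ell$. Let $u_\mu$ be the mollification of $u$ at scale $\mu$. The part of $\nabla u$ supported in $G$ contributes at most $C\mu^{-n}\epsilon$ to $|\nabla u_\mu|$. Therefore
\[
\|\nabla u_\mu\|_{L^p(B_R)}\le C,\qquad\|\nabla u_\mu\|_{L^p(B_R\setminus B_{R-\ell})}\le C(\ell^{1/p}+\mu^{-n}\epsilon).
\]
Also $\|u-u_\mu\|_{L^1(B_R)}\le C\mu$ and $|u-u_\mu|\le2$, so $\|u-u_\mu\|_{L^p(B_R)}\le C\mu^{1/p}$.

Let $w$ be $p$-harmonic in $B_R$ with boundary values $u_\mu$, and put $J_w=\sigma_1|\nabla w|^{p-2}\nabla w$. Then $\|\nabla w\|_{L^p}\le C$, and $|\nabla w|\le C\mu^{-2}$ by (K3). Take a cutoff $\zeta$ between $B_{R-\ell}$ and $B_R$. The function $\phi=\zeta(u-u_\mu)+u_\mu-w$ is a test function for both equations, so
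\[
\int_{B_R}(J-J_w)\cdot\nabla\phi=0 .
\]
On $G$ we have $|\nabla\phi-\zeta\nabla u|\le C\mu^{-2}$ and $J\cdot\nabla u\ge0$. There the integrand is at least $-C\mu^{-2p}(1+|\nabla u|+|J|)$. On $F$ we have $\nabla\phi=\nabla u-\nabla w+D$, where
\[
D=(1-\zeta)(\nabla u_\mu-\nabla u)+(u-u_\mu)\nabla\zeta .
\]
This satisfies $\|D\|_{L^p(F\cap B_R)}\le C(\ell^{1/p}+\mu^{-n}\epsilon+\mu^{1/p}/\ell)$. Since $J$ and $J_w$ are bounded in $L^{p'}(F\cap B_R)$, we obtain
\[
\int_{F\cap B_R}(J-J_w)\cdot(\nabla u-\nabla w)\le C\epsilon^c .
\]
The monotonicity of the $p$-Laplacian and the $L^p$ bounds give $\int_{F\cap B_R}|\nabla u-\nabla w|\le C\epsilon^c$, with a smaller $c$. The integral over $G\cap B_R$ is at most $C\mu^{-2}\epsilon$.
\end{proof}

\begin{lemma}\label{iterate}
There is $\tau_0>0$ with the following property. Let $u$ be a solution in $B_{r_0}(x_0)$. Suppose that $\Lambda_0\ge1$ and
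\[
d=d(x_0)\le r_0^2,\qquad\osc_{B_{r_0}(x_0)}u\le\Lambda_0r_0,\qquad\tau(r_0,\Lambda_0)\le\tau_0 .
\]
Then $\osc_{B_d(x_0)}u\le C\Lambda_0d/r_0$.
\end{lemma}

\begin{proof}
We choose $\lambda\in(0,1/4]$, then $\Lambda/\Lambda_0\ge1$, and then $\tau_0$. Put $r_k=\lambda^kr_0$ and $B^k=B_{r_k}(x_0)$. Let $k_*$ be the last index with $r_k\ge d/r_0$. For $k\le k_*$, Lemma~\ref{geom} shows that $B^k$ is $\theta_k$-thin with $\theta_k\le Cr_0(\lambda^k+\lambda^{k_*-k})$. Hence $\tau_k=\tau(\theta_k,\Lambda)$ satisfies
\[
\Sigma:=\sum_{k\le k_*}\tau_k^\gamma\le C(\lambda,\Lambda/\Lambda_0)\,\tau_0^\gamma .
\]
We prove by induction that
\begin{equation}\label{ind}
\osc_{B^k}u\le\Lambda r_k\qquad(0\le k\le k_*).
\end{equation}
The case $k=k_*$ gives the lemma, since $d\le r_{k_*}<d/(\lambda r_0)$.

Let $\xi_k$ be the mean of $\nabla u$ over $\frac12B^k$, and let $X_k=\fint_{\frac12B^k}|\nabla u-\xi_k|$. By Lemma~\ref{approx}, $|\xi_0|+X_0\le C\Lambda_0$. If \eqref{ind} holds at the index $j$, then Lemma~\ref{approx} and (K2) give
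\[
X_{j+1}\le C\lambda^\beta X_j+C\lambda^{-n}\tau_j^\gamma\Lambda,\qquad|\xi_{j+1}-\xi_j|\le\lambda^{-n}X_j .
\]
Fix $\lambda$ with $C\lambda^\beta\le1/2$. If \eqref{ind} holds up to the index $k<k_*$, summation gives $|\xi_k|+X_k\le C(\Lambda_0+\Lambda\Sigma)$.

Let $\bar u$ be the mean of $u$ over $\frac12B^k$. By the Poincar\'e and Chebyshev inequalities, $|u-\bar u|\le\lambda\Lambda r_k/4$ on $\frac12B^k$ outside a set of relative measure $C(\Lambda_0/\Lambda+\Sigma)$. This is as small as we wish if first $\Lambda/\Lambda_0$ is large and then $\tau_0$ is small. Apply Lemma~\ref{sup} to $\pm(u-\bar u)-\lambda\Lambda r_k/4$ in $\frac12B^k$, with slope $2\Lambda$, with $\epsilon=\lambda/4$ and with $K=2^{p+s}$. It gives $|u-\bar u|\le\lambda\Lambda r_k/2$ in $\frac14B^k\supset B^{k+1}$. This is \eqref{ind} at the index $k+1$.
\end{proof}

\section{Proof of Main Results}

We keep the abbreviations $p=p_1$ and $s=p_2$.

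\subsection{Proof of the Upper Bounds}\label{proofbound}

\begin{proof}[Proof of Theorem~\ref{bound}]
Fix $x_0\in B_{1/2}$ and put $d=d(x_0)$. It is enough to find $0<R\le\min\{d,1/4\}$ such that
\begin{equation}\label{goal}
\osc_{B_R(x_0)}u\le CR .
\end{equation}
Indeed, $B_R(x_0)$ meets at most one inclusion. After subtraction of a constant, Proposition~\ref{single} applies to $u(x_0+Rx)/R$ and gives $|\nabla u|\le C$ in $B_{R/2}(x_0)$.

If the inclusions are at distance at least $\delta$ from each other, then $d\ge\delta/2$, and \eqref{goal} is immediate with $C$ depending on $\delta$. This proves the last assertion of the theorem. In the other cases we choose a small radius $r_0$ depending only on the data and $M$. If $d>r_0^2$, then \eqref{goal} is immediate with $R=r_0^2$. So assume $d\le r_0^2$.

\step{1}{Case \textup{(c)}.}
Choose $r_0$ with $\tau(r_0,1)\le\tau_0$, and put $M_0=r_0/2$. Lemma~\ref{iterate} with $\Lambda_0=1$ gives \eqref{goal} with $R=d$.

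\step{2}{Case \textup{(a)}.}
The hypothesis says that $s-p\le1$ and $p-s\le s-1$. Therefore
\begin{equation}\label{use}
\tau(\theta,\Lambda)\le\max\{\theta\Lambda,(\theta\Lambda)^{s-1}\}\qquad(\Lambda\ge1).
\end{equation}
For $r_0\le r\le1/4$, the ball $B_r(x_0)$ is $Cr$-thin by Lemma~\ref{geom}, and the oscillation of $u$ in it is at most $2M$. By \eqref{use}, Lemma~\ref{osc} applies with a fixed $K=K(M)$ at all radii between $r_0$ and some $r_1(M)$. Iterating it gives
\[
\osc_{B_{r_0}(x_0)}u\le Cr_0^\beta,
\]
with $C$ and $\beta\in(0,1)$ independent of $r_0$. Put $\Lambda_0=\max\{1,Cr_0^{\beta-1}\}$. Then $r_0\Lambda_0\to0$ as $r_0\to0$. By \eqref{use} we can fix $r_0$ so that $\tau(r_0,\Lambda_0)\le\tau_0$. Lemma~\ref{iterate} now gives \eqref{goal}.

\step{3}{Case \textup{(b)}.}
If $p\le2$, this is case (a). If $p>2$, then $(p',s')$ satisfies (a), and we use the stream function $v$. By \eqref{cacc}, $\int_{B_{7/8}}|\nabla v|\le C(M)$. Hence $v$ has oscillation at most $C(M)$ on some circle of radius between $3/4$ and $7/8$. By the maximum principle for the dual equation, the same bound holds inside that circle. Case (a) and a covering argument bound $|\nabla v|=|J|$ in $B_{1/2}$, and hence bound $\nabla u$.
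\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Normalize $\upsilon=\upsilon_\xi$ to have median zero, and let $A_k=\{\upsilon>k\}\cap Y$. Comparing $\upsilon$ with $\min\{\upsilon,k\}$ gives
\[
\int_{A_k}|\xi+\nabla\upsilon|^{p(y)}\le C\int_{A_k}|\xi|^{p(y)}.
\]
Put $\varkappa=\bar p/\min\{p,s\}$ and $\omega=\max\{|\xi|^{\varkappa},|\xi|^{1/\varkappa}\}$. The inequality $t\le\omega+\omega^{1-p(y)}t^{p(y)}$ gives $\int_{A_k}|\nabla\upsilon|\le C\omega|A_k|$. The Sobolev--Poincar\'e inequality and Stampacchia's lemma give $\upsilon\le C\omega$, and likewise $-\upsilon\le C\omega$. This bound is independent of $F$ and tends to zero with $\xi$. Now apply Theorem~\ref{bound} to $\xi\cdot y+\upsilon$, minus a constant, in each unit ball.
\end{proof}

\subsection{Proof of the Blow-up Theorem}\label{proofblow}

Take $Y=(-\frac12,\frac12)^n$, and let $B=B_R(0)$, with $R=(1-\delta)/2$, be the inclusion in $Y$. Let $u=tx_1+\upsilon_{te_1}$, where $\upsilon_{te_1}$ has mean zero. Constants are independent of $t$ and $\delta$.

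\step{1}{Symmetry.}
By uniqueness, $u$ is odd in $x_1$ and even in the other variables. By periodicity, $u-t/2$ is odd about the plane $x_1=1/2$. The maximum principle in the strip between these two planes gives
\begin{equation}\label{sym}
u=0\ \text{ on }\{x_1=0\},\qquad u=t/2\ \text{ on }\{x_1=\tfrac12\},\qquad0\le u\le t/2\ \text{ between them}.
\end{equation}
The mean current has the form $je_1$, and Jensen's inequality gives
\[
jt=\int_YJ\cdot\nabla u\ge c\,t^{\min\{p,s\}}-C .
\]
Thus $j\to\infty$ as $t\to\infty$, uniformly in $\delta$.

If $n=2$, the stream function $v$ is the sum of $jx_2$ and a periodic function. It therefore solves the dual cell problem with load $je_2$. Applying \eqref{sym} to $v$ gives $\osc_Yv\le j$.

\step{2}{The case $p\le n$, $s<(p+1)/2$.}
Let $\psi$ be $s$-harmonic in $Y\setminus\overline B$, equal to $t/2$ on $\partial Y$ and to $0$ on $\overline B$. For $z\in\partial B$ put $h(z)=\dist(z,\partial Y)$. Consider the ball of radius $h(z)/4$ inside $B$ that is tangent to $\partial B$ at $z$, and the concentric ball of twice that radius, which lies in $Y$. Compare $\psi$ with the radial $s$-harmonic function equal to $0$ on the first sphere and to $t/2$ on the second. Together with (K3), this gives
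\[
|\nabla\psi(z)|\le Ct/h(z)
\]
for the gradient taken from outside $B$.

For $k\ge0$, the function $\phi=(u-\psi-k)_+$ vanishes on $\partial Y$ and on the left half of $B$. Test the equation with $\phi$. Use monotonicity in the host and then integrate by parts there. This gives
\begin{equation}\label{flux}
\int_B|\nabla\phi|^p\le C\int_{\partial B}|\nabla\psi|^{s-1}\phi\le Ct^{s-1}\int_{\partial B}h^{1-s}\phi .
\end{equation}
The function $h$ is at least a constant times the squared distance to the nearest point $\pm Re_i$. Since $2(s-1)<p-1$, we can choose $m$ with
\[
\frac{n-1}{p-1}<m<\frac{n-1}{2(s-1)} .
\]
Then $m>1$, and $\|h^{1-s}\|_{L^m(\partial B)}\le C$.

Let $q=p(n-1)/(n-p)$ if $p<n$, and let $q$ be large if $p=n$. In both cases $1-1/m>p/q$. Write $\mu(k)$ for the surface measure of $\{u>k\}\cap\partial B$. By \eqref{flux}, the trace inequality $\|\phi\|_{L^q(\partial B)}\le C\|\nabla\phi\|_{L^p(B)}$ and H\"older's inequality,
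\[
(k'-k)\mu(k')^{1/q}\le Ct^{\frac{s-1}{p-1}}\mu(k)^{\frac{1-1/m-1/q}{p-1}}\qquad(k'>k).
\]
The last exponent exceeds $1/q$. Stampacchia's lemma gives $u\le Ct^{(s-1)/(p-1)}$ on $\partial B$. Since $s<p$, this is at most $t/4$ for $t\ge t_0$.

Write $x=(x_1,\hat x)$. For $|\hat x|\le1/8$, the segment in the direction $e_1$ from $\partial B$ to the face $x_1=1/2$ has length comparable to $\delta+|\hat x|^2$. Along it $u$ increases by at least $t/4$. Taking $\hat x$ near $0$ gives $\|\nabla u\|_{L^\infty(Y\setminus B)}\ge ct/\delta$. This proves (i).

\step{3}{The case $n=2$, $p>2$, $s<2-1/p$.}
In $B$ the stream function is $p'$-harmonic, with oscillation at most $j$. By (K1),
\[
|\nabla u|\le C\big(j/\dist(x,\partial B)\big)^{1/(p-1)}\quad\text{in }B .
\]
Integrating this bound gives
\[
[u]_{C^{0,\beta}(\overline B)}\le\Lambda:=Cj^{1/(p-1)},\qquad\beta=\frac{p-2}{p-1}.
\]
Put $f=t/2-u$, and let $m=f(R,0)\ge0$ be the potential drop across the half gap. Since $u(0)=0$, we have $t/2\le m+\Lambda$.

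For a small constant $c_0$, let
\[
D=\{x\in Y\setminus\overline B:\ x_1>0,\ |x_2|<c_0\}.
\]
Its width at height $x_2$ is $h(x_2)\approx\delta+x_2^2$. For $\sqrt\delta\le a\le c_0$ consider the barrier
\[
\Psi=m+C_1\Lambda a^{\beta-2}\big(a^2+x_2^2-K(x_1-\tfrac12)^2\big).
\]
It is $s$-superharmonic if $K\ge\max\{s-1,1/(s-1)\}$. If $c_0$ and $\delta_0$ are small, the expression in parentheses is at least $\frac12(a^2+x_2^2)$ in $D$.

We have $|x_2|^\beta\le a^{\beta-2}(a^2+x_2^2)$. For $C_1$ large it follows that $f\le\Psi$ on $\partial D$. On the arc we use the H\"older bound, on the flat side we use $f=0$, and on the two ends we use $f\le m+\Lambda$. By comparison,
\[
0\le f\le m+C\Lambda a^\beta\qquad\text{in }D\cap\{|x_2|\le2a\}.
\]

Let $|x_2|\le c_0/2$, and take $a=\max\{|x_2|,\sqrt\delta\}$. The disc of radius $c\,h(x_2)$ about $(\frac12,x_2)$ lies in the host, and $f$ is odd about its vertical diameter. By (K1) and the identity $2-\beta=p'$,
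\[
|\nabla u(\tfrac12,x_2)|\le C\Big(\frac m{\delta+x_2^2}+\Lambda|x_2|^{-p'}\Big).
\]
The same bound holds for $c_0/2\le|x_2|\le1/2$, because there (K1) gives $|\nabla u|\le Ct\le C(m+\Lambda)$.

The total current through the face $x_1=1/2$ equals $j$. Our hypothesis on $s$ is exactly $p'(s-1)<1$. Therefore
\[
j\le Cm^{s-1}I_\delta+Cj^{(s-1)/(p-1)},\qquad I_\delta=\int_0^1(\delta+x^2)^{1-s}\,dx .
\]
Since $s<p$, the last term is at most $j/2$ for $t\ge t_0$. Hence
\[
\|\nabla u\|_{L^\infty(Y\setminus B)}\ge2m/\delta\ge c\,\delta^{-1}I_\delta^{-1/(s-1)} .
\]
The integral $I_\delta$ is of order $1$, $|\log\delta|$ or $\delta^{3/2-s}$ according as $s<3/2$, $s=3/2$ or $s>3/2$. Together with Step~2, this proves (ii) whenever $s<s_-(p)$.

\step{4}{The case $n=2$, $s>s_+(p)$.}
Now $s'<s_-(p')$. By Step~1, $v$ solves the dual cell problem with a load that is large for $t\ge t_0$. Steps~2 and~3 bound $\|\nabla v\|_{L^\infty(Y\setminus B)}$ from below by the rate belonging to the exponent $s'$. In the host, $|\nabla u|=(|\nabla v|/\sigma_2)^{1/(s-1)}$. This gives the last three rates in (ii) and completes the proof.\qed

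\begin{remark}
The proof also shows that finite moments blow up. In case (i), H\"older's inequality along the segments in Step~2 gives
\[
\int_Y|P_\delta(y,te_1)|^q\,dy\ge c\,t^q\int_{|\hat x|\le1/8}(\delta+|\hat x|^2)^{1-q}\,d\hat x .
\]
This is unbounded as $\delta\to0$ when $q\ge(n+1)/2$. By duality, if $n=2$, $p_1\ge2$ and $p_2>2p_1-1$, the moments of order $q\ge\frac32(p_2-1)$ are unbounded for $t\ge t_0$. These are the moments that enter the lower bounds of \cite{JL}.
\end{remark}

\section{Summary}

For smooth inclusions in a host with a different power law, the gradient field is locally bounded for all exponents and in all dimensions. The bound is independent of the distance between the inclusions when $(p_1+1)/2\le p_2\le p_1+1$, and also under small loads; see Theorem~\ref{bound}. In the plane the exact range is $s_-(p_1)\le p_2\le s_+(p_1)$. Outside it, a fixed large load produces unbounded amplification as the inclusions approach each other; see Theorem~\ref{blow}. For $n\ge3$ our range is optimal when $p_1\le2$, and its lower endpoint is optimal when $p_1\le n$. We have not determined the full range for $n\ge3$ and $p_1>2$, and we have not proved upper bounds matching the rates in Theorem~\ref{blow}.

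\end{document}
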